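\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathcal E}
\newcommand{\ee}{\mathrm e}

\begin{document}
\title[Restriction of toral eigenfunctions: a short proof]
{A short proof of the Zhang--Zhu restriction estimates for toral eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^2$ restriction estimates of Zhang--Zhu for eigenfunctions on $\T^d$. Totally geodesic submanifolds are treated by a pigeonhole argument for the moments of a set of lattice points. Smooth submanifolds of large codimension are treated by Poisson summation and Gauss sums. The proof also turns the $\la^\eps$ losses into logarithms and lowers several of the exponents.
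\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a submanifold of dimension $k$ and codimension $m=d-k$ in a closed Riemannian manifold of dimension $d$. By the work of Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu}, the $L^2(\Sigma)$ norm of a normalized Laplace eigenfunction of frequency $\la$ is $O(\la^{1/4})$ if $m=1$, is $O(\la^{1/2}\sqrt{\log\la})$ if $m=2$, and is $O(\la^{(m-1)/2})$ if $m\ge3$.

Much more is expected on the torus $\T^d=\R^d/\Z^d$, where the eigenfunctions are
\[
e_\la(x)=\sum_{\xi\in\E_\la}a_\xi e^{2\pi i\xi\cdot x},
\qquad \E_\la=\{\xi\in\Z^d:|\xi|=\la\}.
\]
Bourgain--Rudnick \cite{BR} conjectured a bound independent of $\la$ for real-analytic hypersurfaces, and proved it for $d=2,3$ when the curvature does not vanish. Demeter \cite{De} recently obtained this bound for the paraboloid in $\T^4$, and Gao--Zhang--Zhang \cite{GZZ} obtained it in all dimensions for smooth hypersurfaces of nonvanishing Gauss--Kronecker curvature. In higher codimension the expected estimate is the following.

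\begin{conjecture}[Huang--Zhang \cite{HZ}]\label{conj}
If $d\ge3$ and $\Sigma\subset\T^d$ is a compact smooth submanifold of codimension $m\ge2$, then for every $\eps>0$,
\begin{equation}\label{eq:HZ}
\|e_\la\|_{L^2(\Sigma)}\ls_\eps\la^{\frac m2-1+\eps}\|e_\la\|_{L^2(\T^d)}.
\end{equation}
\end{conjecture}

The rational totally geodesic case was settled in \cite{HZ}. The subject of this note is the main theorem of Zhang--Zhu.

\begin{theorem}[{Zhang--Zhu \cite[Theorem 1.3]{ZZ}}]\label{thm:ZZ}
Let $d\ge3$, $\la>1$ and $\eps>0$.

\emph{(i)} Every compact totally geodesic $\Sigma\subset\T^d$ of codimension $m$ satisfies
\[
\|e_\la\|_{L^2(\Sigma)}\ls_\eps\la^{\alpha(m,d)+\eps}\|e_\la\|_{L^2(\T^d)},
\]
with
\[
\alpha(1,d)=\begin{cases}\frac1{12},&d=3,\\ \frac18,&d\ge4,\end{cases}\qquad
\alpha(2,d)=\begin{cases}\frac13,&d=3,\\ \frac38,&d\ge4,\end{cases}\qquad
\alpha(3,d)=\begin{cases}\frac34,&d=4,\\ \frac45,&d=5,\\ \frac{13}{16},&d\ge6,\end{cases}
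\]
and, when $m\ge4$ and $d\ge5$,
\[
\alpha(m,d)=\begin{cases}
\frac m2-1,&d\le2m-3,\\
\frac m2-\frac34,&d=2m-2,\\
\frac m2-\frac34+2^{-m-1},&d\ge2m-1.
\end{cases}
\]

\emph{(ii)} If $d\ge5$, then \eqref{eq:HZ} holds for every compact smooth $\Sigma\subset\T^d$ of codimension $m\ge\frac{d+3}2$.
\end{theorem}

We prove it in a stronger form, which needs no table of exponents.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\la\ge2$. There is a constant $C=C(d)$ with the following properties.

\emph{(i)} Every compact totally geodesic $\Sigma\subset\T^d$ of codimension $m\ge1$ satisfies
\[
\|e_\la\|_{L^2(\Sigma)}\ls\la^{\max\{\frac m2-\frac34,\,0\}}(\log\la)^C\|e_\la\|_{L^2(\T^d)}.
\]

\emph{(ii)} Every compact smooth $\Sigma\subset\T^d$ of codimension $m\ge\frac{d+3}2$ satisfies
\[
\|e_\la\|_{L^2(\Sigma)}\ls\la^{\frac m2-1}(\log\la)^C\|e_\la\|_{L^2(\T^d)}.
\]
\end{theorem}

Part (i) is a lattice point problem. In \cite{ZZ} it is attacked by two competing estimates. One combines Minkowski's second theorem with a divisor bound for lattice points on circles, and the other is a recurrence for pair counts. We use a single estimate, for the points of $\E_\la$ in a tube of unit radius, and reach every codimension by covering with tubes. The closest earlier work is \cite[Theorem 1.2]{GZZ}, which gives the case $m=1$ with a better logarithmic factor than ours. Its proof counts points in a tube by the determinant method of Bombieri--Pila \cite{BP}, using a binomial basis, a rank count and Hadamard's inequality. We take from \cite{GZZ} the key observation that, modulo terms of lower degree, the equation of the sphere removes all powers of the axial variable beyond the first. The rest of that argument is replaced here by one remark: a subset of the tube is determined by its moments of degree $O(\log\la)$, so there cannot be many subsets.

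For part (ii), the proof in \cite{ZZ} quotes the asymptotic formula for the discrete spherical multiplier of Magyar--Stein--Wainger \cite{MSW} and Magyar \cite{Ma}, together with Weil's bound for Kloosterman sums. We use neither. We keep the reduction to Schur's test and Kloosterman's idea \cite{Kl} of summing over numerators before taking absolute values. However, we insert an exact partition of unity into the circle method, and then integrate over $\Sigma$ before doing anything else. There is no main term to extract and no remainder to estimate, and a single integral bounds everything. Beyond the size of Gauss sums, cancellation is needed only when $d=2k+3$. In that case $d$ is odd, and the sums that occur are the elementary ones of Sali\'e \cite{Sa}.

The only results used without proof are Poisson summation, Schur's test, and textbook facts about Gauss and Ramanujan sums.

\subsection{Paper structure}
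Section \ref{sec2} reduces the two parts of Theorem \ref{thm:main} to a counting estimate and a kernel estimate. These are proved in Sections \ref{sec3} and \ref{sec4}, which are independent of each other. Section \ref{sec5} deduces both theorems.

\subsection{Notation}
Constants implicit in $\ls$ and $O(\cdot)$ may depend on $d$, on $\Sigma$, and on any parameter shown as a subscript. The letter $C$ denotes constants depending only on $d$. We write $\ee(t)=e^{2\pi it}$, and $\pi_V$ for the orthogonal projection onto $V$. Submanifolds may have boundary. Bounded frequencies are handled by the Cauchy--Schwarz inequality, so we assume that $\la$ is large and that $n=\la^2$ is an integer.

\section{Preliminaries}\label{sec2}

Let $A_m$ be the largest number of points of $\E_\la$ within distance $1$ of an affine $m$-plane. Replacing the distance $1$ by another constant changes $A_m$ by a bounded factor. Let
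\[
S(x)=\sum_{\xi\in\E_\la}\ee(\xi\cdot x).
\]
The two reductions below are the standard ones, also used in \cite{ZZ}.

\begin{lemma}\label{lem:schur}
Let $\Sigma\subset\T^d$ be a compact smooth submanifold with surface measure $\sigma$, and let $\|e_\la\|_{L^2(\T^d)}=1$. Then
\begin{equation}\label{eq:kernel}
\|e_\la\|_{L^2(\Sigma)}^2\le\sup_{y}\int_\Sigma|S(x-y)|\,d\sigma(x).
\end{equation}
If $\Sigma$ is totally geodesic of codimension $m$, then also
\begin{equation}\label{eq:flat}
\|e_\la\|_{L^2(\Sigma)}^2\ls A_m.
\end{equation}
\end{lemma}

\begin{proof}
Let $T:\ell^2(\E_\la)\to L^2(\Sigma)$ send $(a_\xi)$ to $e_\la|_\Sigma$. Then $TT^*$ has the symmetric kernel $S(x-y)$, and Schur's test gives \eqref{eq:kernel}.

For \eqref{eq:flat}, we may take $\Sigma$ to be the unit ball about $x_0$ in a plane $x_0+V$, where $\dim V=k$. Choose a Schwartz function $\psi\ge0$ on $V$ such that $\psi\ge1$ on the unit ball and $\widehat\psi$ is supported in the unit ball. Then
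\[
\|e_\la\|_{L^2(\Sigma)}^2\le\int_V|e_\la(x_0+v)|^2\psi(v)\,dv
\ls\sum_{|\pi_V(\xi-\eta)|\le1}\bigl(|a_\xi|^2+|a_\eta|^2\bigr)\le2A_m,
\]
because for each $\xi$ the points $\eta$ in the sum lie within distance $1$ of $\xi+V^\perp$.
\end{proof}

\section{Moments and covering}\label{sec3}

We begin with tubes. The counting step in the next proof is the pigeonhole argument familiar from Siegel's lemma and the Prouhet--Tarry--Escott problem.

\begin{proposition}\label{prop:tube}
We have $A_1\ls(\log\la)^{d+2}$.
\end{proposition}

\begin{proof}
Let $P\subset\E_\la$ lie within distance $1$ of a line with unit direction $u$. Write $x\in\R^d$ as $x=tu+v$ with $v\perp u$, so that $t$ and the coordinates $v_1,\dots,v_d$ of $v$ are linear forms in $x$. After cutting $P$ into $O(1)$ parts, we may assume that the values of $v$ on $P$ have diameter at most $1/4$. Fix $\xi_0\in P$ and replace $P$ by $P-\xi_0\subset\Z^d$. Now every $x\in P$ satisfies
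\begin{equation}\label{eq:tube}
|t|\le2\la,\qquad |v|\le\tfrac14,\qquad t^2+|v|^2=-2\xi_0\cdot x,
\end{equation}
the last relation being the equation of the sphere. Put $N=\#P\le(3\la)^d$ and $J=\lceil\log_2(8\la N)\rceil\ls\log\la$.

We claim that \emph{a subset $X\subset P$ is determined by its moments $\sum_{x\in X}x^\gamma$, $|\gamma|\le J$.} Suppose that two different subsets $X,Y$ have the same such moments, and set
\[
\Lambda f=\sum_{x\in X}f(x)-\sum_{x\in Y}f(x).
\]
Every function on $P$ is the restriction of a polynomial, so $\Lambda x^\gamma\ne0$ for some monomial $x^\gamma$. Choose one of least degree $j$. Then $j>J$. Multiplying out $\prod_i(tu_i+v_i)^{\gamma_i}$ writes $x^\gamma$ as a sum of $2^j$ terms, each a monomial of degree $j$ in $t,v_1,\dots,v_d$ with a coefficient of modulus at most $1$.

Since $\Lambda$ kills all polynomials of degree less than $j$, the last relation in \eqref{eq:tube} gives $\Lambda(t^2g)=-\Lambda(|v|^2g)$ whenever $\deg g\le j-2$. Thus in each of the $2^j$ terms we may replace $t^2$ by $-|v|^2$ until at most one factor $t$ remains. The resulting term is at most $2\la\cdot4^{1-j}$ in modulus on $P$. Hence
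\[
|\Lambda x^\gamma|\le N\cdot2^j\cdot2\la\cdot4^{1-j}=8\la N\,2^{-j}<1.
\]
This is impossible for a nonzero integer, and the claim follows.

There are at most $(J+1)^d$ moments of degree at most $J$, and each is an integer of modulus at most $N(2\la)^J$. The claim therefore gives
\[
2^N\le\bigl(2N(2\la)^J+1\bigr)^{(J+1)^d},
\]
and so $N\ls(\log\la)^{d+2}$.
\end{proof}

The other codimensions follow by covering. The only case requiring an argument is $m=2$, where we use a planar version of the shell decomposition in \cite[Section 3]{ZZ}.

\begin{proposition}\label{prop:cover}
For $2\le m\le d$ we have $A_m\ls\la^{m-\frac32}A_1$.
\end{proposition}

\begin{proof}
The part of an $m$-plane inside the ball $B(0,2\la)$ lies within distance $1$ of $O(\la)$ parallel $(m-1)$-planes. Thus $A_m\ls\la A_{m-1}$, and it suffices to treat $m=2$.

Let $P\subset\E_\la$ lie within distance $1$ of $p+W$, where $\dim W=2$ and $p\in W^\perp$. Write $\xi\in P$ as $\xi=v+w$ with $v\in W^\perp$ and $w\in W$. Since $|v-p|\le1$ and $|v|\le\la$, the quantity $|w|^2=\la^2-|v|^2$ varies by at most $4\la$ on $P$. Define $R>0$ by $R^2=\la+\max_P|w|^2$. Then $\sqrt\la\le R\le2\la$, and $0\le R^2-|w|^2\le5\la$ gives
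\[
R-5\la/R\le|w|\le R.
\]
Choose $O(R/\sqrt\la)$ unit vectors $\omega\in W$ such that every direction in $W$ makes an angle at most $\sqrt\la/R$ with one of them. Each $w$ then satisfies, for some $\omega$,
\[
R\ge w\cdot\omega\ge|w|\Bigl(1-\frac{\la}{2R^2}\Bigr)\ge R-\frac{6\la}R.
\]
For each $\omega$, this condition defines a strip in $W$ that is covered by $O(\la/R)$ strips of unit width. Altogether we have $O(\sqrt\la)$ unit strips, so $P$ lies within distance $2$ of $O(\sqrt\la)$ lines.
\end{proof}

\section{The spherical kernel}\label{sec4}

Throughout this section $d\ge2k+3$, which is the same as $m\ge\frac{d+3}2$.

\subsection{A partition of unity}
The following identity is a variant of the $\delta$-symbol of Duke--Friedlander--Iwaniec \cite{DFI} and Heath-Brown \cite{HB}. Getz \cite{Ge} also derives a $\delta$-symbol from Poisson summation in two variables, and a similar expansion of the constant function underlies Nelson's formula for Petersson products \cite{Ne}.

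\begin{lemma}\label{lem:unity}
There is a fixed function $\varphi$ on $(0,\infty)$ with $|\varphi(\rho)|\ls e^{-\rho^2}$ such that, for all $z=t+i\la^{-2}$ with $t\in\R$,
\begin{equation}\label{eq:unity}
\sum_{q\ge1}\ \sum_{a\in\Z,\ (a,q)=1}\varphi(\la|qz-a|)=1-\varphi(\la).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\Phi(\rho)=e^{-\pi\rho^2/2}-2e^{-2\pi\rho^2},\qquad\varphi(\rho)=2\sum_{r\ge1}\Phi(r\rho).
\]
The bound on $\varphi$ is clear for $\rho\ge1$. For $\rho<1$, note that $\int_0^\infty\Phi=0$, so comparing the sum with the integral gives $|\varphi(\rho)|\le2\int_0^\infty|\Phi'|$.

The lattice $L=\la(\Z z+\Z)\subset\mathbb C$ has covolume $1$, so its dual is $iL$. Poisson summation gives $\sum_{\ell\in L}e^{-\pi|\ell|^2/2}=2\sum_{\ell\in L}e^{-2\pi|\ell|^2}$, that is,
\[
\sum_{\ell\in L\setminus\{0\}}\Phi(|\ell|)=-\Phi(0)=1.
\]
Now group together the multiples of each primitive vector. Up to sign, the primitive vectors are $\la$ and the $\la(qz-a)$ with $q\ge1$ and $(a,q)=1$.
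\end{proof}

\subsection{Complete sums}
Let $c_q(l)=\sum_{a\in(\Z/q\Z)^\times}\ee(al/q)$ be the Ramanujan sum, and define
\[
K_q(b)=q^{-d}\sum_{r\in(\Z/q\Z)^d}c_q(|r|^2-n)\,\ee(b\cdot r/q),
\qquad\kappa(q)=\max_{b\in\Z^d}|K_q(b)|.
\]

\begin{lemma}\label{lem:sums}
Uniformly in $n$ and $0<\eps\le1$, we have $\sum_{q\ge1}q^{k-\eps}\kappa(q)\ls\eps^{-C}$.
\end{lemma}

\begin{proof}
For $(a,q)=1$, a Gauss sum $\sum_{r\bmod q}\ee((ar^2+sr)/q)$ has modulus at most $\sqrt{2q}$. Hence
\begin{equation}\label{eq:gauss}
q^k\kappa(q)\ls q^{k+1-d/2},
\end{equation}
which proves the lemma if $d\ge2k+4$.

Suppose that $d=2k+3$. Let $p$ be an odd prime, let $\chi$ be the Legendre symbol, and let a bar denote inversion modulo $p$. Recall that for $p\nmid a$,
\begin{equation}\label{eq:square}
\sum_{r\bmod p}\ee\Bigl(\frac{ar^2+sr}p\Bigr)=G\chi(a)\,\ee\Bigl(-\frac{\overline{4a}\,s^2}p\Bigr),
\end{equation}
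where $G$ depends only on $p$ and $|G|=\sqrt p$. Put $h=|b|^2$. Since $d$ is odd,
\[
K_p(b)=(G/p)^dH,\qquad H=\sum_{a=1}^{p-1}\chi(a)\,\ee\Bigl(-\frac{an+\overline{4a}\,h}p\Bigr).
\]
We recall Sali\'e's bound $|H|\le2\sqrt p$, with its proof. If $p\mid h$, then $H$ is a Gauss sum and $|H|\le\sqrt p$. Otherwise, \eqref{eq:square} with $(a\bar h,1)$ in place of $(a,s)$ gives
\[
G\chi(h)H=\sum_{r\bmod p}\ee(r/p)\sum_{a=1}^{p-1}\ee\Bigl(\frac{a(\bar hr^2-n)}p\Bigr)
=p\sum_{r^2\equiv hn\ (\mathrm{mod}\ p)}\ee(r/p),
\]
and the last sum has at most two terms.

It follows that $p^k\kappa(p)\ls p^{-1}$, and this also holds trivially for $p=2$. For higher powers, \eqref{eq:gauss} already gives $\sum_{j\ge2}p^{jk}\kappa(p^j)\ls\sum_{j\ge2}p^{-j/2}\ls p^{-1}$. Finally, $c_{qq'}=c_qc_{q'}$ for coprime $q,q'$, so $\kappa$ is multiplicative by the Chinese remainder theorem. Therefore
\[
\sum_{q\ge1}q^{k-\eps}\kappa(q)\le\prod_p\bigl(1+Cp^{-1-\eps}\bigr)
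\le\Bigl(\sum_{q\ge1}q^{-1-\eps}\Bigr)^C\ls\eps^{-C}.\qedhere
\]
\end{proof}

\subsection{The kernel estimate}

\begin{proposition}\label{prop:kernel}
If $\Sigma\subset\T^d$ is a compact smooth submanifold of dimension $k\le\frac{d-3}2$, then
\[
\sup_y\int_\Sigma|S(x-y)|\,d\sigma(x)\ls\la^{m-2}(\log\la)^C.
\]
\end{proposition}

\begin{proof}
With $z=t+i\la^{-2}$, orthogonality gives
\[
e^{-2\pi}S(x)=\int_0^1\ee(-nt)\sum_{\xi\in\Z^d}\ee(z|\xi|^2+x\cdot\xi)\,dt.
\]
Insert \eqref{eq:unity} and substitute $t=a/q+\beta$. The integrand has period $1$ in $t$, so the integral unfolds to $\beta\in\R$, with $a$ running over $(\Z/q\Z)^\times$. Write
\[
\tau=\beta+i\la^{-2},\qquad\rho=\la q|\tau|.
\]
We obtain the absolutely convergent expansion
\[
e^{-2\pi}(1-\varphi(\la))S(x)
=\sum_{q\ge1}\int_\R\varphi(\rho)\,\ee(-n\beta)\sum_{\xi\in\Z^d}c_q(|\xi|^2-n)\,\ee(\tau|\xi|^2+x\cdot\xi)\,d\beta.
\]
By Poisson summation in each residue class modulo $q$, the sum over $\xi$ equals
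\[
(-2i\tau)^{-d/2}\sum_{b\in\Z^d}K_q(b)\,\ee\Bigl(-\frac{|x-b/q|^2}{4\tau}\Bigr).
\]
The last exponential has modulus $\exp(-\pi|qx-b|^2/(2\rho^2))$. Since $|\varphi(\la)|\le1/2$ for large $\la$, we conclude that
\begin{equation}\label{eq:pointwise}
|S(x)|\ls\sum_{q\ge1}\kappa(q)\int_\R e^{-\rho^2}|\tau|^{-d/2}\prod_{j=1}^dg_\rho(qx_j)\,d\beta,
\qquad g_\rho(s)=\sum_{l\in\Z}e^{-\pi(s-l)^2/(2\rho^2)}.
\end{equation}

The function $s\mapsto g_\rho(qs)$ is $1$-periodic, has mean $\sqrt2\rho$, and is $O(1+\rho)$ everywhere. Cover $\Sigma$ by finitely many pieces, each a graph of bounded slope over a bounded set in $k$ of the coordinates. Using the mean for those $k$ coordinates and the supremum for the other $m$, we find, uniformly in $y$, $q$ and $0<\eps\le1$,
\[
e^{-\rho^2}\int_\Sigma\prod_{j=1}^dg_\rho\bigl(q(x_j-y_j)\bigr)\,d\sigma(x)
\ls e^{-\rho^2}\rho^k(1+\rho)^m\ls\rho^{k-\eps}=(\la q|\tau|)^{k-\eps}.
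\]
Hence \eqref{eq:pointwise} yields
\[
\int_\Sigma|S(x-y)|\,d\sigma(x)
\ls\la^{k-\eps}\int_\R|\beta+i\la^{-2}|^{k-\eps-d/2}\,d\beta\ \sum_{q\ge1}q^{k-\eps}\kappa(q).
\]
As $d/2-k\ge3/2$, the integral in $\beta$ is $O(\la^{d-2k-2+2\eps})$. By Lemma \ref{lem:sums}, the right side is $O(\la^{m-2+\eps}\eps^{-C})$. Take $\eps=1/\log\la$.
\end{proof}

\begin{remark}
If $d\ge2k+5$, then $\sum_qq^k\kappa(q)\ls1$ by \eqref{eq:gauss}, and we may take $\eps=0$. In this range Proposition \ref{prop:kernel} and Theorem \ref{thm:main}(ii) hold without the logarithm.
\end{remark}

\section{Proof of Theorems \ref{thm:ZZ} and \ref{thm:main}}\label{sec5}

Propositions \ref{prop:tube} and \ref{prop:cover} give
\[
A_m\ls\la^{\max\{m-\frac32,\,0\}}(\log\la)^{d+2},
\]
so Theorem \ref{thm:main}(i) follows from \eqref{eq:flat}. Theorem \ref{thm:main}(ii) follows from \eqref{eq:kernel} and Proposition \ref{prop:kernel}.

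Theorem \ref{thm:main}(ii) contains Theorem \ref{thm:ZZ}(ii). It also contains the case $m\ge4$, $d\le2m-3$ of Theorem \ref{thm:ZZ}(i). In the remaining cases we use Theorem \ref{thm:main}(i). Its exponent is $0<\alpha(1,d)$ for $m=1$, is $\frac14<\alpha(2,d)$ for $m=2$, is $\frac34\le\alpha(3,d)$ for $m=3$, and is $\frac m2-\frac34\le\alpha(m,d)$ for $m\ge4$ and $d\ge2m-2$. This proves Theorem \ref{thm:ZZ}. \qed

\end{document}
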